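# Critical speed for the reflection of dark solitons by a weak and wide barrier, including radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a black soliton launched at a weak and wide potential barrier in the defocusing nonlinear Schrödinger equation (NLSE). We prove that it is reflected for all time below a narrow window of speeds and transmitted above it. At least one speed in the window leaves it trapped forever near the top of the barrier. The window is located to second order by an explicit formula that includes the radiated sound. For the reflectionless barrier $V_0\,\mathrm{sech}^2(\sqrt{V_0}\,x)$ on a background of unit density, the critical speed is $\sqrt{V_0}\,[1-(11+\pi^2)V_0/24+o(V_0)]$.

## I. Introduction

A dark soliton that meets a repulsive barrier returns if it is slow and passes if it is fast. Al Sakkaf, Uthayakumar and Al Khawaja [1] found numerically that this transition is sharp for the barrier $V_0\,\mathrm{sech}^2(\sqrt{V_0}\,x)$, and associated it with a trapped mode. They estimated the critical speed as $\sqrt{V_0}$ by matching energies and as $2\sqrt{V_0/3}$ by a variational calculation. They attributed the deviation from their simulations to radiation and left its inclusion as an open problem.

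The formal theory of this motion is well developed. A dark soliton behaves as a particle of twice the atomic mass [2,3], in a potential averaged over its width [4]. A background flow modifies this law [5], and simulations show that sound emission shifts the reflection threshold [6]. Bilas and Pavloff [4] calculated the emitted sound for speeds far above the threshold. Pelinovsky and Kevrekidis [7] proposed a Newton equation with radiative antidamping, proved its linearized form and conjectured the nonlinear one. Holmer and Malik [8] recently justified the dynamics of gray solitons in a slowly varying field coupled to the momentum, up to logarithmic multiples of the slow time, and identified the emitted sound. To our knowledge, no reflection threshold has been proved for this equation.

The present study has three objectives: (i) to prove reflection and transmission for all time, for the initial profile of Ref. [1]; (ii) to calculate the critical speed with radiation included; and (iii) to prove that permanent trapping occurs. For a background with sound speed $c_s$, the result for the barrier above is

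$$v_c=\sqrt{V_0}\left[1-\frac{11+\pi^2}{24}\,\frac{V_0}{c_s^2}+o\!\left(\frac{V_0}{c_s^2}\right)\right].\tag{1}$$

We separate the soliton from the radiation by means of its Zakharov–Shabat eigenfunction. Without a potential, this is a classical correspondence with the Kaup–Boussinesq system. It was applied to dark solitons by Holmer and Zhang [9], who also describe the core by two Riccati solutions, as we do below. The use of a localized momentum to control radiation follows Ref. [10]. We add the exact forcing produced by the barrier, an evaluation of the radiation reaction by duality, and the analysis near the threshold.

Section II states the result. Section III derives the exact equations and the energy functional. Section IV obtains the effective potential and the radiation reaction. Section V calculates the critical speed, and Section VI concludes.

## II. NLSE with a weak and wide barrier

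In units where $c_s=1$, the problem of Ref. [1] is

$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi+V(x)\psi,\qquad \psi(x,0)=\tanh(x-x_0)\,e^{iv(x-x_0)}.\tag{2}$$

This profile sets the whole background in motion with speed $v$. Its density is not adapted to the barrier, which therefore emits sound from the start. We keep both effects.

We take $V(x)=\varepsilon^2W(\varepsilon x)$, where $W$ is smooth and, for some $\gamma>0$,

$$W(0)=1,\quad W''(0)<0,\quad yW'(y)<0\ \ (y\ne0),\quad |W^{(l)}(y)|\le C_l\,e^{-\gamma|y|}\ \ (l\ge0).$$

Put $L=\log(1/\varepsilon)$. The soliton starts outside the barrier, at a fixed point $x_0=-\ell/\varepsilon$ with $3L/\gamma\le\ell\le L^2$. Define

$$v_*^2=\varepsilon^2-K\varepsilon^4,\qquad K=\frac23+\frac{\pi^2}{24}|W''(0)|+\frac14\int_{-\infty}^0\frac{W'(y)^2}{\sqrt{1-W(y)}}\,dy.\tag{3}$$

The three terms of $K$ come from the background flow, the soliton width and the radiation, respectively.

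**Theorem.** *Fix $0<\theta<1$ and $0<\sigma<1/2$, and let $\varepsilon$ be sufficiently small. For every $v\in[\theta\varepsilon,1/2]$ there is a smooth function $X(t)$, with $X(0)=x_0$, such that*

$$\big|\,|\psi(x,t)|^2-\tanh^2(x-X(t))\big|\le C\varepsilon\qquad(x\in\mathbb R,\ t\ge0).\tag{4}$$

*(i) If $v^2\ge v_*^2+\varepsilon^{4+\sigma}$, then $X(t)\to+\infty$.*

*(ii) If $v^2\le v_*^2-\varepsilon^{4+\sigma}$, then $X(t)\to-\infty$.*

*(iii) For the remaining speeds, either $X(t)\to\pm\infty$, or $|X(t)|\le C\varepsilon^{-1/2}$ for all large $t$. The last alternative occurs for at least one speed.*

The barrier of Ref. [1] corresponds to $W=\mathrm{sech}^2$ and $\varepsilon=\sqrt{V_0}/c_s$. Then $K=\frac23+\frac{\pi^2}{12}+\frac14$, which gives Eq. (1).

For $V_0=0.6$ and $c_s=2$, the simulations of Ref. [1] place the transition between $0.665$ and $0.67$. Equation (1) gives $0.674$, or $0.688$ without the radiation term. The two earlier formulas give $0.775$ and $0.894$. This comparison is only illustrative, since the theorem is asymptotic.

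Below, constants depend only on $W,\theta,\sigma$. The symbol $\tilde O$ denotes a bound up to a power of $L$, and $\|\cdot\|$ is the $L^2$ norm in $x$.

## III. Energy functional of the soliton and its radiation

### A. Exact equations

Set $\psi=e^{iv(x-x_0)-i(1+v^2/2)t}u$ and $D=\partial_t+v\partial_x$. Then

$$iDu=-\tfrac12u_{xx}+(|u|^2-1+V)u .$$

The Cauchy problem is standard. The difference $u-\tanh(x-x_0)$ exists globally in every $H^s$ and depends continuously on $v$. With $j=\mathrm{Im}(\bar uu_x)$, the flow conserves the improper integral

$$H=\int\left[\tfrac12|u_x|^2+\tfrac12(|u|^2-1)^2+V(|u|^2-1)+vj\right]dx .$$

Consider the Zakharov–Shabat problem

$$\varphi_x=i\lambda\varphi+u\bar\varphi,\qquad\|\varphi\|=1.\tag{5}$$

The operator $\varphi\mapsto-i\varphi_x+iu\bar\varphi$ is self-adjoint on $L^2$ regarded as a real Hilbert space, and its essential spectrum avoids $(-1,1)$. Its eigenvalues are simple, because $\mathrm{Im}(\bar\varphi_1\varphi_2)$ is constant for any two solutions. At $t=0$ it has the eigenpair $\lambda=0$, $\varphi=i\,\mathrm{sech}(x-x_0)/\sqrt2$. This pair continues smoothly in $t$, and continuously in $v$, while $\lambda$ stays away from $\pm1$.

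Since $\varphi$ has no zeros, we may write $\varphi=\sqrt m\,e^{i\phi/2}$. Define

$$\beta=\frac{m_x}{2m},\quad w=2k=\phi_x,\quad\mu=k-\lambda,\quad\kappa=\sqrt{1-\lambda^2},\quad\eta=|u|^2-1-\beta_x+V.$$

Equation (5) then reads

$$u=e^{i\phi}(\beta+i\mu).\tag{6}$$

The pair $(\eta,w)$ describes the radiation. Initially $\eta=V$ and $w=0$.

The phase solves $\phi_x=2\lambda+2\,\mathrm{Im}(ue^{-i\phi})$. The limiting equations at $\pm\infty$ have hyperbolic equilibria, and the decay of $\varphi$ selects those with $\beta\to\mp\kappa$. The usual exponential dichotomy argument shows that $\eta$ and $w$ lie in every $H^s$, continuously in $t$. Moreover $e^{i\phi(\pm\infty)}=-(\kappa\mp i\lambda)$, so continuity in $t$ gives

$$\int w\,dx=-2\arcsin\lambda.\tag{7}$$

**Lemma 1.** *Let $g=\dot\lambda+V'/2$. There are real functions $a,b$ with $(mb)_x=gm$, $a_x=2\mu b$ and $mb\to0$ at $\pm\infty$, such that*

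$$\dot\lambda=-\tfrac12\int V'm\,dx,\qquad Dm+\big((\lambda+k)m\big)_x=2am,\tag{8}$$

$$Dw+\left(\eta+\tfrac12w^2-2b\right)_x=0,\qquad D\eta+\left((1+\eta-V)w-\tfrac14w_{xx}-F\right)_x=0,\tag{9}$$

*where $F=vV-2\mu b$.*

*Proof.* Set

$$\mathcal A=-i\left[\lambda^2+\tfrac12(|u|^2-1+V)\right],\quad\mathcal B=-\lambda u+\tfrac i2u_x,\quad\chi=D\varphi-\mathcal A\varphi-\mathcal B\bar\varphi .$$

Direct calculation gives

$$\mathcal A_x+\mathcal B\bar u-u\bar{\mathcal B}=-\tfrac i2V',\qquad 2\mathcal Au+\mathcal B_x-2i\lambda\mathcal B=Du.$$

Applying $D$ to Eq. (5), we obtain $\chi_x-i\lambda\chi-u\bar\chi=ig\varphi$. With $\chi=(a+ib)\varphi$ this becomes $a_x=2\mu b$ and $b_x+2\beta b=g$. Since $\varphi,\chi\in H^1$, the function $mb=\mathrm{Im}(\bar\varphi\chi)$ vanishes at both ends. Hence $\int gm=0$, which is the formula for $\dot\lambda$.

By Eq. (6),

$$e^{-i\phi}u_x=\beta_x-2k\mu+i(k_x+2k\beta).\tag{10}$$

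The real and imaginary parts of $D\varphi/\varphi$ therefore give

$$\frac{Dm}{2m}=-(\lambda+k)\beta-\tfrac12k_x+a,\qquad D\phi=-\eta-\tfrac12w^2+2b.$$

These are the equations for $m$ and $w$. Differentiating the first in $x$ and using $j=w|u|^2+\beta k_x-\mu\beta_x$, we find

$$j+D\beta=(1+\eta-V)w-\tfrac14w_{xx}+2\mu b.$$

Together with $D|u|^2+j_x=0$, this gives the equation for $\eta$. ∎

We define

$$X=\int xm\,dx,\qquad z=x-X,\qquad p=v+\lambda,\qquad q=\int km\,dx.$$

Equation (8) implies $\int am=0$ and

$$\dot X=p+q+2\int z\,a\,m\,dx.\tag{11}$$

### B. Exact energy calculation

With $n=\eta-V$, Eqs. (6) and (10) give

$$\tfrac12|u_x|^2+\tfrac12(|u|^2-1)^2=\tfrac12n^2+\tfrac12(1+n)w^2+\tfrac18w_x^2+\left(\tfrac13\beta^3-\kappa^2\beta+k^2\beta\right)_x,$$

$$j=(1+n)w+\big((k+\lambda)\beta\big)_x.$$

Integrating and using Eq. (7), we obtain

$$H=\tfrac43\kappa^3-2v(\lambda\kappa+\arcsin\lambda)-\int V'\beta\,dx-\tfrac12\|V\|^2+Q,\tag{12}$$

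$$Q=\int\left[\tfrac12\eta^2+\tfrac12w^2+\tfrac18w_x^2+(\eta-V)\left(vw+\tfrac12w^2\right)\right]dx.$$

The initial data give $H=\frac43+O(\varepsilon^5)$.

### C. Profile of the soliton

Let

$$N^2=\|\eta\|^2+\|w\|^2+\|w_x\|^2,\qquad\delta=N+\varepsilon^{3/2}.$$

Let $[0,T_*)$ be the maximal interval on which $|\lambda|<30\varepsilon$ and $N<30\varepsilon$. We will show that $T_*=\infty$. Introduce the effective potential $U$ and the energy excess $\mathcal D$:

$$U=V+\frac{\pi^2}{24}V'',\qquad\mathcal D=p^2+V(X)-v^2.$$

**Lemma 2.** *For $t<T_*$,*

$$|m-\tfrac12\mathrm{sech}^2z|\lesssim\delta e^{-|z|},\qquad|\beta+\tanh z|\lesssim\delta,\tag{13}$$

$$|b|\lesssim\varepsilon^3,\qquad\|b_x\|\lesssim\varepsilon^{7/2},\tag{14}$$

$$\dot X=p+q+O(\varepsilon^4),\qquad\dot p=-\tfrac12U'(X)+O(\varepsilon^6),\tag{15}$$

$$\|w\|^2\le6\mathcal D+C\varepsilon^3,\qquad N^2\le16\mathcal D+C\varepsilon^3.\tag{16}$$

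*Proof.* The function $f=m^{-1/2}$ satisfies

$$f_{xx}/f=\beta^2-\beta_x=\kappa^2+s,\qquad s=\eta-V-k^2+2\lambda k,\qquad\|s\|\lesssim\delta.$$

The Riccati equation $R_x+R^2=\kappa^2+s$ has solutions $R_\pm=\pm\kappa+e_\pm$ with $\|e_\pm\|_{H^1}\lesssim\delta$. They follow by contraction from $(\partial_x\pm2\kappa)e_\pm=s-e_\pm^2$. Thus $f=f_++f_-$, where $(f_\pm)_x=R_\pm f_\pm$. Both terms are positive, since $f\to+\infty$ at both ends.

Let $Y$ be the point where the two terms are equal, and put $\vartheta=\frac12\int_Y^x(R_+-R_-)$. Then $\vartheta=(1+O(\delta))(x-Y)$, and

$$\beta=-\kappa\tanh\vartheta+O(|e_+|+|e_-|),\qquad m=m(Y)\,\mathrm{sech}^2(x-Y)\,e^{O(\delta|x-Y|)}.$$

Normalization gives $m(Y)=\frac12+O(\delta)$ and $X=Y+O(\delta)$. This proves Eq. (13). It also gives $|\beta_x|\lesssim e^{-|z|}+|e_+|+|e_-|+|s|$.

By Eq. (13), $m(y)/m(x)\lesssim e^{-|y-x|}$ whenever $x$ lies between $X$ and $y$. Consequently, if $(mG)_x=mS$ and $mG$ vanishes at both ends, integration from the nearer end gives $|G|\lesssim e^{-|\cdot|}*|S|$. We first take $G=b$ and $S=g=\frac12(V'-\int V'm)$, which yields

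$$|b|\lesssim\min\{\varepsilon^3,\ \varepsilon^4(1+|z|)\}.$$

We then take $G=b_x$ and $S=\frac12V''-2\beta_xb$. Here $\|S\|\lesssim\varepsilon^{7/2}+\varepsilon^4+\delta\varepsilon^3$, which proves Eq. (14).

Since $|a_x|\lesssim\varepsilon^4$ and $\int zm=0$, Eq. (11) gives the first part of Eq. (15). The second follows by expanding $V'$ about $X$ in Eq. (8), with $\int z^2m=\pi^2/12+O(\delta)$.

Finally, Eq. (13) gives $\int V'\beta=-2V(X)+O(\varepsilon^3)$. Expanding Eq. (12) in $\lambda$, we find $Q=2\mathcal D+O(\varepsilon^3)$. Since $v\le\frac12$ and $\|V\|^2\lesssim\varepsilon^3$,

$$Q+C\varepsilon^3\ge\tfrac12\left(\|\eta\|^2-\|\eta\|\|w\|+\|w\|^2\right)-\tfrac1{24}\|w\|^2+\tfrac18\|w_x\|^2.$$

The right side is at least $\frac13\|w\|^2$ and at least $\frac18N^2$. This proves Eq. (16). ∎

Equations (6) and (13) give the bound (4) on $[0,T_*)$.

## IV. Effective potential and radiation reaction

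### A. Direction of motion

The energy alone prevents the radiation from reversing a soliton that is not too slow.

**Lemma 3.** *There are constants $C_1>0$ and $C_2\ge2$ such that the following holds for $t<T_*$.*

*(a) If $V(X)\le v^2-C_2\varepsilon^3$, then $p^2\ge C_1\varepsilon^3$.*

*(b) On any time interval where $p^2\ge C_1\varepsilon^3$ and $V(X)\le v^2+\varepsilon^3$, we have $\frac14\le\dot X/p\le\frac74$, and $p^2$ varies by at most $48\varepsilon^2$.*

*Proof.* We have $\|m\|^2=\frac13+O(\varepsilon)$. If $V(X)\le v^2+\varepsilon^3$, Eq. (16) gives

$$q^2\le\tfrac14\|m\|^2\|w\|^2\le\left(\tfrac12+O(\varepsilon)\right)p^2+C\varepsilon^3.$$

For large $C_1$, Eq. (15) then gives the bounds on $\dot X/p$. Since $m\le3e^{-|z|}$, Eq. (8) implies

$$\left|\frac{d}{dt}p^2\right|\le12\,|\dot X|\,\big(e^{-|\cdot|}*|V'|\big)(X).$$

The function $X$ is monotone and $\int|V'|=2\varepsilon^2$, so (b) follows. Part (a) follows from $\mathcal D\ge-C\varepsilon^3$ on taking $C_2$ large. ∎

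We record three consequences.

*Continuation.* Suppose that $p^2\le v^2+49\varepsilon^2$ on $[0,T_*)$. If $v\ge7\varepsilon$, suppose also that $p>0$ and $p^2\ge v^2-48\varepsilon^2$. Then $|\lambda|\le17\varepsilon$, and Eq. (16) gives $N\le29\varepsilon$. Hence $T_*=\infty$.

*Speeds near or above the threshold.* If $v^2\ge\varepsilon^2-\varepsilon^3$, the condition on $V(X)$ in (b) always holds. Apply (b) on each maximal interval where $p^2>C_1\varepsilon^3$. This gives $p^2\le v^2+48\varepsilon^2$, and for $v\ge7\varepsilon$ the first such interval never ends. Thus $T_*=\infty$. If moreover $v^2\ge\varepsilon^2+C_2\varepsilon^3$, then (a) always applies, so $\dot X\gtrsim\varepsilon^{3/2}$ and the soliton is transmitted.

*Escape.* Suppose that at some time

$$pX>0\qquad\text{and}\qquad V(X)<v^2-C_2\varepsilon^3.\tag{17}$$

By Lemma 3, $|X|$ then increases and $V(X)$ decreases. Hence Eq. (17) persists up to $T_*$, with $|\dot X|\gtrsim\varepsilon^{3/2}$.

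### B. Local decay of the radiation

In the rest of this section $v\le2\varepsilon$. Put

$$T_1=L^3\varepsilon^{-2},\qquad\mathcal E=p^2+U(X),\qquad N_{\rm loc}^2=\int\mathrm{sech}\,z\,(\eta^2+w^2+w_x^2)\,dx.$$

Equation (15) gives

$$\dot{\mathcal E}=U'(X)\,q+O(\varepsilon^7),\qquad\mathcal E(0)=v^2+O(\varepsilon^5),\qquad|q|\lesssim N_{\rm loc}.\tag{18}$$

**Lemma 4.** *We have $T_*>T_1$, and on $[0,T_1]$*

$$N\lesssim\varepsilon^{3/2},\qquad\int_0^{T_1}N_{\rm loc}\,dt=\tilde O(\varepsilon^{1/2}),\qquad\mathcal E=v^2+\tilde O(\varepsilon^{7/2}).$$

*Proof.* Equations (9) imply

$$D(\eta w)+\left[\tfrac12\eta^2+\tfrac12w^2+\tfrac38w_x^2+\left(\eta-\tfrac12V\right)w^2-\tfrac18(w^2)_{xx}\right]_x=2\eta b_x+wF_x+\tfrac12V'w^2.$$

By Eq. (14), $\|F_x\|\lesssim\varepsilon^{7/2}$, so the right side has $L^1$ norm $O(\varepsilon^{7/2}N)$. Multiply by a bounded function $\Phi(z)$ with $\Phi'=\mathrm{sech}\,z$ and integrate. Since $\Phi'''\le\Phi'$ and $|v-\dot X|+\|w\|_\infty\lesssim\varepsilon$,

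$$\frac{d}{dt}\int\Phi\,\eta w\,dx\ge\tfrac14N_{\rm loc}^2-C\varepsilon^{7/2}N.$$

For $T<\min(T_*,T_1)$, set $\bar N=\sup_{[0,T]}N$ and $I^2=\int_0^TN_{\rm loc}^2\,dt$. Integration in time gives

$$I\lesssim\bar N+L^3\varepsilon^{3/2}.$$

Equation (18) and the Cauchy–Schwarz inequality give $|\mathcal E-v^2|\lesssim L^{3/2}\varepsilon^2I+L^3\varepsilon^5$. Since $\mathcal D=\mathcal E-v^2+O(\varepsilon^4)$, Eq. (16) yields

$$\bar N^2\lesssim\varepsilon^3+L^{3/2}\varepsilon^2I.$$

Hence $\bar N\lesssim\varepsilon^{3/2}$ and $I=\tilde O(\varepsilon^{3/2})$, and the stated bounds follow. They imply $|\lambda|\le5\varepsilon$, so $T_*>T_1$. ∎

### C. Calculation of the radiation reaction

It is convenient to use the smoother position $Z(t)=x_0+\int_0^tp\,dt'$. Equation (15) and Lemma 4 give

$$X-Z=\tilde O(\varepsilon^{1/2})\qquad\text{on }[0,T_1].\tag{19}$$

Let $h(t)=V'(Z(t))$. The next lemma says that, on average, $q=h/4+vV/2$.

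**Lemma 5.** *For every $T\le T_1$,*

$$\int_0^Thq\,dt=\int_0^T\left[\tfrac14h^2+\tfrac v2hV(Z)\right]dt+\tilde O\!\left(\varepsilon^{9/2}+\varepsilon^{1/2}|h(T)|\right).$$

*Proof.* We test Eqs. (9) against sound waves that converge on the soliton.

*Test functions.* Take a smooth cutoff $\xi$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Redefine $h$ after time $T$ by

$$h(T+t')=h(T)\,\xi(\varepsilon^2t')+t'\,h'(T)\,\xi(\varepsilon t').$$

Then $h\in C^1$, with $|h|\lesssim\varepsilon^3$, $|h'|\lesssim\varepsilon^5$ and $|h''|\lesssim\varepsilon^6$.

Let $\varrho=e^{-2|\cdot|}*\log\cosh$. This function is positive, even and convex, with $\varrho=|z|+O(1)$. It satisfies

$$\varrho''-\tfrac14\varrho''''=\mathrm{sech}^2z,\qquad\int\varrho''=2,\qquad|\varrho'-\mathrm{sgn}\,z|+|\varrho''|+|\varrho'''|\lesssim e^{-|z|}.$$

A hat denotes evaluation at $t+\varrho(z)$. The hatted functions are supported in $|z|\le\tilde O(\varepsilon^{-2})$, so

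$$\|\hat h'\|_{L^1}=\tilde O(\varepsilon^3),\qquad\|\hat h'\|=\tilde O(\varepsilon^4),\qquad\|\hat h''\|=\tilde O(\varepsilon^5).$$

Set $A=\hat h/2$ and $B=-\varrho'\hat h/2$. Then

$$A_t=\tfrac12\hat h'-\dot XA_x,\qquad B_t=-A_x-\dot XB_x,\qquad A_x=\tfrac12\varrho'\hat h',$$

$$B_x=-\tfrac12\varrho''h(t)-\tfrac12\hat h'+S,\qquad|S|+|S_x|\lesssim\varepsilon^5(1+|z|)e^{-|z|}.$$

Equations (9) give

$$\frac{d}{dt}\int(Aw+B\eta)\,dx=J_1+J_2+J_3+J_4,$$

where

$$J_1=\int\left[\tfrac12\hat h'w+B_x\left(w-\tfrac14w_{xx}\right)\right],\qquad J_2=-2\int A_xb,\qquad J_3=-v\int B_xV,$$

$$J_4=\int\left[(v-\dot X)(A_xw+B_x\eta)+\tfrac12A_xw^2+B_x\big((\eta-V)w+2\mu b\big)\right].$$

*The term $J_1$.* Integration by parts and Eq. (13) give

$$J_1=-\tfrac12h\int w\,\mathrm{sech}^2z+O\big((\varepsilon^5+\|\hat h''\|)N\big)=-2hq+O(\varepsilon^{9/2}N_{\rm loc})+\tilde O(\varepsilon^{13/2}).$$

*The term $J_2$.* We have $\varrho'=-\beta+O(\delta+e^{-|z|})$ and $2\beta b=\dot\lambda+V'/2-b_x$. By Eq. (14) and the bounds on $\hat h'$,

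$$J_2=-\int\varrho'b\,\hat h'=\tfrac12\dot\lambda\int\hat h'\,dx+\tilde O(\varepsilon^7).$$

Changing variables on each half-line,

$$\int\hat h'\,dx=\int|\varrho'|\hat h'\,dx+O(\varepsilon^5)=-2h(t)+O(\varepsilon^5).$$

Also $\dot\lambda=-h/2+\tilde O(\varepsilon^{9/2})$, by Eqs. (15) and (19). Thus $J_2=\frac12h^2+\tilde O(\varepsilon^7)$.

*The term $J_3$.* Since $\int V\lesssim\varepsilon$ and $|V(x)-V(Z)|\lesssim\varepsilon^3(1+|z|)$,

$$J_3=\tfrac v2h\int\varrho''V+O(\varepsilon^7)=vhV(Z)+O(\varepsilon^7).$$

*The term $J_4$.* We use $|A_x|+|B_x|\lesssim\varepsilon^3e^{-|z|}+|\hat h'|$, together with $|v-\dot X|+|\mu|\lesssim\varepsilon$ and $N\lesssim\varepsilon^{3/2}$. This gives

$$J_4=O(\varepsilon^4N_{\rm loc})+\tilde O(\varepsilon^{13/2}).$$

By Lemma 4, all these errors contribute $\tilde O(\varepsilon^{9/2})$ after integration in time.

*End points.* At $t=T$, the choice of extension gives $\|A\|+\|B\|\lesssim\varepsilon^{-1}|h(T)|+\varepsilon^{7/2}$. The boundary term is therefore $O(\varepsilon^{1/2}|h(T)|+\varepsilon^5)$. At $t=0$ the boundary term is $\int BV$. There $|h(0)|\lesssim\varepsilon^6$, so $|B|\lesssim\varepsilon^5(1+|x-x_0|)$ and $\int BV=\tilde O(\varepsilon^5)$. The lemma follows. ∎

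The term $h^2/4$ equals the squared acceleration to leading order. It is the radiative antidamping anticipated in Refs. [2,7].

## V. Scattering dynamics and calculation of the critical speed

### A. Equations of motion

By Section IV A, it remains to consider $v^2\le\varepsilon^2+C_2\varepsilon^3$. Introduce

$$\tau=\varepsilon^2t,\qquad\zeta=\varepsilon Z,\qquad\nu=v/\varepsilon,\qquad\Gamma=\tfrac\nu2WW'+\tfrac14W'^2.$$

A prime on $\zeta$ means $d/d\tau$. Thus $\zeta'=p/\varepsilon$, $\zeta(0)=-\ell$ and $\zeta'(0)=\nu$.

For $0\le\tau\le L^3$, Eqs. (15) and (19) and Lemma 4 give

$$\zeta''=-\tfrac12W'(\zeta)+\tilde O(\varepsilon^{3/2}),\qquad\zeta'^2+W(\zeta)=\nu^2+\tilde O(\varepsilon^{3/2}).\tag{20}$$

Equation (19) also gives

$$U'(X)=h+\tilde O(\varepsilon^{9/2}),\qquad U(X)=U(Z)+\tilde O(\varepsilon^{1/2}|h|+\varepsilon^5).$$

Inserting Lemma 5 into Eq. (18), we obtain the refined energy balance

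$$\zeta'^2+W(\zeta)+\frac{\pi^2}{24}\varepsilon^2W''(\zeta)=\nu^2+\varepsilon^2\int_0^\tau\Gamma(\zeta)\,d\tau'+\tilde O\!\left(\varepsilon^{5/2}+\varepsilon^{3/2}|W'(\zeta)|\right).\tag{21}$$

### B. Reflection and transmission

First let $|\nu^2-1|\le C_2\varepsilon$, and set $r=L\varepsilon^{1/2}$. The function $1-W(y)$ is comparable to $\min(1,y^2)$. Hence for $|\zeta|\ge r$, Eq. (20) gives

$$|\zeta'|=\sqrt{1-W(\zeta)}\left[1+O\!\left(\frac{\varepsilon}{\min(1,\zeta^2)}\right)\right].\tag{22}$$

In particular, $\zeta'$ cannot vanish there, and $\zeta$ increases to $-r$ at a time $\tau_0=O(L^2)$. Since $\Gamma/\sqrt{1-W}=O(e^{-\gamma|y|})$, changing variables from $\tau$ to $\zeta$ gives

$$\int_0^{\tau_0}\Gamma\,d\tau=\int_{-\infty}^0\frac{\Gamma\,dy}{\sqrt{1-W}}+O\!\left(r+\frac\varepsilon r\right)=\frac23+\frac14\int_{-\infty}^0\frac{W'^2\,dy}{\sqrt{1-W}}+\tilde O(\varepsilon^{1/2}).$$

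While $\zeta$ remains in $[-r,r]$, we have $\Gamma=O(r)$, so the integral changes by only $\tilde O(\varepsilon^{1/2})$. Put $\Delta=(v^2-v_*^2)/\varepsilon^2$. During this visit, Eq. (21) becomes

$$\zeta'^2=\Delta+1-W(\zeta)+\tilde O\!\left(\varepsilon^{5/2}+\varepsilon^{3/2}|\zeta|\right).\tag{23}$$

If $|\Delta|\ge\varepsilon^{2+\sigma}$, Young's inequality shows that the error is $o(|\Delta|+\zeta^2)$.

*Transmission.* Suppose that $\Delta\ge\varepsilon^{2+\sigma}$. Then $\zeta'^2\gtrsim\Delta+\zeta^2$, so $\zeta$ crosses $[-r,r]$ in time $O(L)$. By Eq. (22) it keeps increasing, and $\zeta(L^3)\gtrsim L^3$. The escape condition (17) holds at $T_1$ with $X>0$. Since $T_*=\infty$ for these speeds, this proves (i).

*Reflection.* Suppose that $\Delta\le-\varepsilon^{2+\sigma}$. Equation (23) forces $\zeta^2\gtrsim|\Delta|$ during the visit, so $\zeta$ cannot reach the origin. It can leave $[-r,r]$ only to the left, and Eq. (22) then prevents a return. Thus, for some $c>0$,

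$$\zeta\le-c\,\varepsilon^{5/4}\qquad(0\le\tau\le L^3).\tag{24}$$

The same bound holds for $\theta^2\le\nu^2\le1-C_2\varepsilon$, because Eq. (20) then gives $1-W(\zeta)\ge\varepsilon$.

Choose $y_0>0$ with $W(-y_0)=\theta^2/2$. For $\zeta\le-y_0$, Eq. (20) gives $|\zeta'|\ge\theta/2$, so $\zeta$ reaches $-y_0$ in time $O(L^2)$. While $\zeta\ge-y_0$, Eqs. (20) and (24) show that $y=-\zeta$ satisfies $y''\ge c_1^2y$ with a fixed $c_1>0$. If this lasts for a time $2\tau_1$, the maximum principle at the midpoint gives

$$c\,\varepsilon^{5/4}\le y_0/\cosh(c_1\tau_1).$$

Hence $\tau_1=O(L)$.

The soliton therefore leaves this region moving to the left, and $\zeta(L^3)\le-c'L^3$ for some $c'>0$. Condition (17) holds at $T_1$ with $X<0$. Lemma 4 before $T_1$, and Lemma 3(b) afterwards, give $p^2\le v^2+49\varepsilon^2$. Thus $T_*=\infty$ and $X\to-\infty$, which proves (ii). We have now shown that $T_*=\infty$ for every admissible speed, so Eq. (4) holds for all time.

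### C. Existence of a trapped soliton

Let $v$ range over the closed window $|v^2-v_*^2|\le\varepsilon^{4+\sigma}$. The set

$$\Omega=\{x:V(x)\ge v^2-C_2\varepsilon^3\}$$

is an interval around the origin of length $O(\varepsilon^{-1/2})$. By Lemma 3, outside $\Omega$ the soliton moves monotonically in the direction of $p$, with $|\dot X|\gtrsim\varepsilon^{3/2}$. It therefore reaches $\Omega$. If it ever leaves, condition (17) holds and it escapes. This proves the alternative in (iii).

Consider the speeds for which Eq. (17) holds at some time with $X>0$, and those for which it holds at some time with $X<0$. These two sets are disjoint. They are relatively open, by continuous dependence on $v$ over finite times. By Section V B, each contains one end point of the window. Since the window is connected, some speed belongs to neither set. For that speed, the soliton enters $\Omega$ and never leaves. This completes the proof of the theorem. ∎

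## VI. Conclusions and outlook

For weak and wide barriers, we have proved the transition between reflection and transmission observed in Ref. [1], together with permanent trapping at a critical speed. The leading term confirms the estimate $\sqrt{V_0}$ and rules out $2\sqrt{V_0/3}$. At the next order, the flow, the soliton width and the radiation all lower the threshold by comparable amounts. The radiation contribution is the one left open in Ref. [1].

Several questions remain. All trapping speeds in the range of the theorem lie within $O(\varepsilon^{3+\sigma})$ of $v_*$, but we have not shown that there is only one. Nor have we shown that the trapped soliton converges to a stationary mode. The position-dependent dispersion of Ref. [1], and the multiple ejection of solitons seen there at strong barriers, lie outside the present analysis.
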